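\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[subsection]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{A short proof of the rigidity of compact Fuchsian manifolds with convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prosanov showed that the path metric on the upper boundary of a compact Fuchsian
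manifold determines the manifold, assuming only that this boundary is convex. We
give a short proof of his theorem. Its tools are the nearest-point projection onto
a convex set and the degree of a map of the plane. It uses no approximation, no
curvature measures and no earlier rigidity theorem.
\end{abstract}

\section{Introduction}

\subsection{Rigidity of convex bodies in $\E^3$}

Throughout the paper a surface carries its \emph{induced path metric}, in which the
distance between two points is the infimum of the lengths of curves joining them
on the surface. The model for the result considered here is due to
Pogorelov~\cite{Pog}.

\begin{thm}\label{pog}
Every isometry between the boundaries of two convex bodies in $\E^3$ is the
restriction of a Euclidean isometry.
\end{thm}

The polyhedral case goes back to Cauchy and Alexandrov, and the analytic case to
Cohn-Vossen~\cite{CoV}. Both have short proofs by counting signs or indices. A
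general convex surface has neither a combinatorial structure nor a continuous
second fundamental form to which such a count could be applied, and the proofs of
Pogorelov~\cite{Pog} and Volkov~\cite{Vol} are much harder.

\subsection{Rigidity of hyperbolic 3-manifolds}

The same question can be asked for a compact hyperbolic 3-manifold with
\emph{convex boundary}, that is, one locally isometric to convex subsets of
$\Hy^3$. Schlenker~\cite{Sch} settled it for smooth strictly convex boundaries. We
are concerned with arbitrary convex boundaries in the following class.

\begin{dfn}
Let $S_g$ be a closed oriented surface of genus $g>1$. A \emph{Fuchsian manifold
with convex boundary} is a hyperbolic 3-manifold $F\cong S_g\times[0,1]$ with
convex boundary whose \emph{lower boundary} $\partial_\downarrow F=S_g\times\{0\}$
is totally geodesic. Its \emph{upper boundary} is
$\partial^\uparrow F=S_g\times\{1\}$.
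\end{dfn}

Fillastre~\cite{Fil} proved that such manifolds are rigid when the upper boundary
is polyhedral. The general statement is the main theorem of Prosanov~\cite{Pro}.

\begin{thml}\label{main}
If $F_1$ and $F_2$ are Fuchsian manifolds with convex boundary, then every isometry
$f:\partial^\uparrow F_1\to\partial^\uparrow F_2$ extends to an isometry
$F_1\to F_2$.
\end{thml}

Our purpose is to give a short and elementary proof. We work in the universal
cover, where the group action is needed only to bound the distance between the two
boundary components. What we prove is therefore the following.

\begin{thml}\label{cover}
For $i=1,2$, let $K_i\subset\Hy^3$ be a closed convex set that contains a closed
half-space $H_i$ and lies within bounded distance of it. Then every isometry
$f:\partial K_1\to\partial K_2$ extends to an isometry of $\Hy^3$ taking $H_1$ to
$H_2$.
\end{thml}

Here is the idea. It is enough to show that $f$ preserves the height above the
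base planes $\partial H_i$. Where $\partial K_2$ is the higher surface, we raise a
point of $\partial K_1$ vertically, send it to its nearest point on $\partial K_1$,
and apply $f$. We stop raising when the point and its image have the same height.
Where $\partial K_1$ is the higher surface, we exchange the roles. Forgetting the
common height, we obtain a correspondence between the base planes that contracts in
the first region and expands in the second. In dimension two, contracting and
expanding fixed points both have index $+1$. After one base plane is lowered
slightly, the coincidences of the correspondence with any orientation-preserving
isometry have total index $1$. But if the first region is not empty, then some
isometry has two coincidences. This is the contradiction.

\subsection{Related work}

The proof in~\cite{Pro} develops Volkov's method. It approximates both boundaries by
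polyhedra, deforms these through cone-manifolds, and controls the deformation by
stability estimates for the discrete Hilbert--Einstein functional. From that paper
we keep only the elementary reduction to equality of heights, which is proved again
in Subsection~\ref{heights}.

A second route has appeared recently. Luo, Luo and Rao~\cite{LLR} proved the
rigidity of closed convex sets in $\Hy^3$ whose ideal boundary has zero length.
Zhao~\cite[Theorem~1.1]{Zhao} treated ideal boundaries with countably many
components, each a round disk or a point. The case of one disk contains
Theorem~\ref{cover}, and hence implies Theorem~\ref{main}. Both papers transfer the
surfaces to $\E^3$ by the Pogorelov map, complete them to closed convex surfaces,
and then apply Theorem~\ref{pog}. Thus our contribution is the proof and not the
statements. It does not use Theorem~\ref{pog}, the Pogorelov map, or the smooth or
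polyhedral case of Theorem~\ref{main}.

Several ingredients have precedents. The contraction property of the nearest-point
projection is the Busemann--Feller lemma; see~\cite{Mil} for its hyperbolic form.
Comparing the heights of isometric surfaces is classical in the study of convex
caps~\cite{Pog}. The scheme of normalizing by a motion to create more fixed points
than the total index allows was used by He and Schramm~\cite{HS} for circle domains
and circle packings. The fact that a contraction of $\Hy^2$ agrees with each
isometry at exactly one point underlies the fibrations of anti-de Sitter space
in~\cite{DGK}. I have not found the construction of Subsection~\ref{proofI}, or its
combination with a degree count, in earlier work.

\subsection{Further work directions}

The argument needs the totally geodesic lower boundary, and we make no claim about
quasi-Fuchsian or more general manifolds. For these, Dular and Schlenker~\cite{DS}
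have recently shown that a convex co-compact structure is determined by the metric
on the boundary of its convex core. It would be interesting to know whether a
degree count can handle other convex boundaries in that setting, and whether it can
give the quantitative stability asked for in~\cite{Pro}.

\medskip
Section~\ref{prelim} collects facts about convex sets and degree.
Section~\ref{mainsec} states two main lemmas and deduces Theorems~\ref{cover}
and~\ref{main} from them. Section~\ref{lemmas} proves the two lemmas.

\section{Preliminaries}\label{prelim}

We use without comment that a locally Lipschitz map between surfaces is
differentiable almost everywhere and takes null sets to null sets~\cite{EG}. A
curve on a surface has the same length in the induced path metric as in the ambient
space~\cite[Section~2.3]{BBI}. So an isometry between surfaces takes a Lipschitz
curve to a Lipschitz curve with the same speed almost everywhere.

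\subsection{Convex sets containing a half-space}

Let $H\subset\Hy^3$ be a closed half-space with boundary plane $P$. Write
$\rho:\Hy^3\to P$ for the orthogonal projection and $h:\Hy^3\to\R$ for the
\emph{height}, the signed distance to $P$ that is positive outside $H$. In the
Fermi coordinates $(\rho,h):\Hy^3\to P\times\R$ the hyperbolic metric is
\begin{equation}\label{fermi}
\cosh^2 h\; g_P+dh^2,
\end{equation}
where $g_P$ is the metric of $P$. Lines orthogonal to $P$ are called
\emph{vertical}. In the Klein model with $H=\{x_3\le0\}$ they are the chords
parallel to the $x_3$-axis, and hyperbolic convexity is Euclidean convexity.

\begin{dfn}
A \emph{based convex set} is a pair $(K,H)$, where $K\ne\Hy^3$ is a closed convex
set and $H\subset K$ is a closed half-space. It has \emph{bounded height} if $h$ is
bounded above on $K$.
\end{dfn}

\begin{lm}\label{graph}
Let $(K,H)$ be a based convex set.

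(1) In Fermi coordinates $\partial K$ is the graph of a non-negative locally
Lipschitz function on an open set $U\subset P$, and the points above the graph lie
outside $K$. In particular, $\rho:\partial K\to U$ is a locally bi-Lipschitz
homeomorphism. If the height is bounded, then $U=P$.

(2) For each compact set $C\subset\partial K$ there is $c<1$ such that
$|(h\circ\gamma)'|\le c\,|\gamma'|$ almost everywhere along every Lipschitz curve
$\gamma$ in $C$.
\end{lm}

\begin{proof}
Use the Klein model as above, so that $P$ is the open unit disk. The function
$\eta(x)=\sup\{x_3:(x,x_3)\in K\}$ is non-negative and concave on $P$, hence locally
Lipschitz, and $K=\{(x,x_3)\in\Hy^3: x_3\le\eta(x)\}$. Thus $\partial K$ is the
graph of $\eta$ over the open set $U=\{\eta<\sqrt{1-|x|^2}\}$. In Fermi coordinates
it is the graph of $\artanh\big(\eta/\sqrt{1-|x|^2}\big)$. If the height is
bounded, then $K$ contains no vertical line, so $U=P$. This proves (1).

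By (1) there is $L>0$, depending only on $C$, with
$|(h\circ\gamma)'|\le L\,|(\rho\circ\gamma)'|$. Then \eqref{fermi} gives
$|\gamma'|^2\ge(1+L^{-2})\,|(h\circ\gamma)'|^2$, which is (2).
\end{proof}

\subsection{The nearest-point projection}

Let $K\subset\Hy^3$ be a non-empty closed convex set, and let $\pi:\Hy^3\to K$ send
each point to the nearest point of $K$. We need the Busemann--Feller lemma in its
well-known strict form.

\begin{lm}\label{BF}
If $y,y'\in\Hy^3$ are at distances $r,r'$ from $K$, then
\[
\cosh d(y,y')-1\ \ge\ \cosh r\,\cosh r'\,\big(\cosh d(\pi y,\pi y')-1\big).
\]
\end{lm}

\begin{proof}
Put $z=\pi y$, $z'=\pi y'$ and $l=d(z,z')$. We may assume $l>0$. In the hyperboloid
model write $y=z\cosh r+n\sinh r$ and $y'=z'\cosh r'+n'\sinh r'$. Here $n,n'$ are
unit tangent vectors at $z,z'$, or zero if the corresponding distance is zero. Let
$T,T'$ be the unit tangent vectors at $z,z'$ of the segment directed from $z$ to
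$z'$. Decompose $n=\alpha T+m$ and $n'=\alpha'T'+m'$, with $m,m'$ orthogonal to both
$z$ and $z'$. The segment lies in $K$, so $\alpha\le0\le\alpha'$. Hence
\[
\langle n,z'\rangle=\alpha\sinh l\le0,\quad
\langle n',z\rangle=-\alpha'\sinh l\le0,\quad
\langle n,n'\rangle=\alpha\alpha'\cosh l+\langle m,m'\rangle\le1 .
\]
It follows that
$\cosh d(y,y')=-\langle y,y'\rangle\ge\cosh r\cosh r'\cosh l-\sinh r\sinh r'$. It
remains to use $\cosh r\cosh r'-\sinh r\sinh r'\ge1$.
\end{proof}

\begin{crl}\label{contract}
Let $f:\partial K\to\partial K'$ be an isometry between the boundaries of two closed
convex sets with non-empty interiors, and let
$R=f\circ\pi:\Hy^3\setminus\inter K\to\partial K'$. For every Lipschitz curve
$\gamma$ in $\Hy^3\setminus\inter K$, the curve $R\circ\gamma$ is Lipschitz and
\[
|(R\circ\gamma)'|\le\frac{|\gamma'|}{\cosh\dist(\gamma,K)}
\quad\text{almost everywhere.}
\]
In particular, each point outside $K$ has a neighbourhood on which $R$ is Lipschitz
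with a constant less than $1$.
\end{crl}

\begin{proof}
By Lemma~\ref{BF}, the curve $\pi\circ\gamma$ is Lipschitz and satisfies this
bound. It lies in $\partial K$, so $f$ preserves its speed. For the last assertion,
apply the bound to segments in a small closed ball disjoint from $K$.
\end{proof}

\subsection{Degree of planar maps}

A proper continuous map between oriented planes has a degree. The degree is
invariant under proper homotopies, is $\pm1$ for a homeomorphism, and equals the
sum of the local degrees over any finite fibre; see~\cite[Sections~IV.5
and~VIII.4]{Dold}.

Call $p$ a \emph{regular point} of a continuous map $\Phi$ if $\Phi$ is
differentiable at $p$ and $\det d\Phi_p\ne0$. Comparing $\Phi$ with $d\Phi_p$ on
small circles shows that a regular point is isolated in its fibre and has local
degree equal to the sign of $\det d\Phi_p$. As this degree is non-zero, the image of
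every neighbourhood of $p$ is a neighbourhood of $\Phi(p)$.

\begin{lm}\label{degree}
Let $\Phi$ be a proper locally Lipschitz map of degree $\pm1$ between oriented
planes, with $\det d\Phi>0$ almost everywhere. If $p$ is a regular point, then
$\Phi(q)\ne\Phi(p)$ for all $q\ne p$.
\end{lm}

\begin{proof}
Let $E$ be the null set of points that are not regular points with positive
Jacobian. Then $\Phi(E)$ is null. The fibre over a value outside $\Phi(E)$ is
compact and discrete, and each of its points has local degree $+1$. So this fibre
has at most one point.

Suppose that $\Phi(q)=\Phi(p)$ with $q\ne p$, and take disjoint open neighbourhoods
$U$ of $p$ and $V$ of $q$. The set $\Phi(U)$ contains an open neighbourhood $W$ of
$\Phi(q)$. By continuity there is $q'\in V\setminus E$ with $\Phi(q')\in W$. Since
$q'$ is regular, $\Phi(V)\cap W$ has non-empty interior, and so contains a value
outside $\Phi(E)$. This value has one preimage in $U$ and another in $V$, a
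contradiction.
\end{proof}

\section{Proof of the main theorem}\label{mainsec}

Given based convex sets $(K_i,H_i)$, we write $P_i,\rho_i,h_i,\pi_i$ for the
objects defined in Section~\ref{prelim}.

\subsection{Height functions}\label{heights}

The two lemmas of this subsection correspond to~\cite[Subsection~3.1]{Pro}.

\begin{lm}\label{develop}
The universal cover of a Fuchsian manifold $F$ with convex boundary is isometric to
$K\setminus\inter H$ for a based convex set $(K,H)$ of bounded height. The universal
covers of $\partial_\downarrow F$ and $\partial^\uparrow F$ correspond to $P$ and
$\partial K$.
\end{lm}

\begin{proof}
The developing map of a complete, simply connected hyperbolic manifold with convex
boundary is an isometry onto a closed convex set~\cite[Section~I.1.4]{CEG}. Let $G$
be this set for the universal cover of $F$. Each boundary component of $F$ is a
deformation retract, so its preimage in $G$ is its universal cover. For
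$\partial_\downarrow F$ this preimage is complete and totally geodesic, hence is a
plane $P\subset\partial G$. A plane supporting $G$ at a point of $P$ must equal $P$,
so $G$ lies on one side of $P$. Let $H$ be the closed half-space on the other side.
The height is invariant under deck transformations and $F$ is compact, so the height
is bounded on $G$.

With each of its points, $G$ contains the vertical segment from that point to $P$.
In the Klein model we therefore have $G=\{0\le x_3\le\eta(x)\}$ with $\eta$ concave
on the open disk $P$. As $\eta$ is non-negative and not identically zero, it is
positive. So $K=G\cup H=\{x_3\le\eta(x)\}\cap\Hy^3$ is closed and convex, and
$\partial K=\partial G\setminus P$.
\end{proof}

\begin{lm}\label{equalheights}
In the setting of Theorem~\ref{cover}, suppose that $h_2\circ f=h_1$ on
$\partial K_1$. Then $f$ extends to an isometry of $\Hy^3$ taking $H_1$ to $H_2$.
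\end{lm}

\begin{proof}
By Lemma~\ref{graph} there is a locally bi-Lipschitz homeomorphism
$\varphi:P_1\to P_2$ with $\varphi\circ\rho_1=\rho_2\circ f$ on $\partial K_1$. A
Lipschitz curve in $\partial K_1$ and its image under $f$ have the same height
everywhere and the same speed almost everywhere. By \eqref{fermi}, their projections
have the same speed almost everywhere. Thus $\varphi$ and $\varphi^{-1}$ preserve
the lengths of Lipschitz curves, and $\varphi$ is an isometry. The required
extension is $(x,s)\mapsto(\varphi(x),s)$ in Fermi coordinates.
\end{proof}

\subsection{Statements of the main lemmas}\label{statements}

\begin{dfn}
Let $a$ and $b$ be maps from an oriented surface to oriented hyperbolic planes. We
say that $a$ \emph{dominates} $b$ at $p$ if both maps are differentiable at $p$,
$\det da_p>0$, and $|db_p(v)|<|da_p(v)|$ for every tangent vector $v\ne0$.
\end{dfn}

The first main lemma turns an inequality between heights into domination. Let
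$(K_1,H_1)$ and $(K_2,H_2)$ be based convex sets, the second of bounded height, and
let $f:\partial K_1\to\partial K_2$ be an isometry. We parametrize both boundaries
by $P_2$ and record their heights:
\[
X_2=(\rho_2|_{\partial K_2})^{-1},\qquad X_1=f^{-1}\circ X_2,\qquad
u_i=h_i\circ X_i .
\]
By Lemma~\ref{graph}, $\rho_1\circ X_1$ is a locally bi-Lipschitz homeomorphism of
$P_2$ onto an open subset of $P_1$. Orient the two planes so that it preserves
orientation.

\begin{lm}[Main Lemma I]
There are locally Lipschitz maps $a:P_2\to\rho_1(\partial K_1)\subset P_1$ and
$b:P_2\to P_2$ such that

(1) $a$ dominates $b$ almost everywhere on $\{u_1<u_2\}$;

(2) $b$ dominates $a$ almost everywhere on $\{u_1>u_2\}$;

(3) $b$ is the identity on $\{u_1\ge u_2\}$.
\end{lm}

The second main lemma concerns only the hyperbolic plane.

\begin{lm}[Main Lemma II]
Let $a,b:\Hy^2\to\Hy^2$ be locally Lipschitz maps such that $a$ has bounded image
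and $b$ is the identity outside a compact set. Suppose that at almost every point
one of the two maps dominates the other. Then there is no point at which $a$
dominates $b$.
\end{lm}

\subsection{Proofs of Theorems~\ref{cover} and~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{cover}]
Define $X_i$ and $u_i$ as in Subsection~\ref{statements}. We show that
$u_2\le u_1$.

Fix a line $\ell$ orthogonal to $P_1$. For $\theta>0$, let $H^\theta\subset H_1$ be
the half-space obtained by translating $H_1$ downwards along $\ell$ by the distance
$\theta$. Then $(K_1,H^\theta)$ is a based convex set. Let $(\rho^\theta,h^\theta)$
be its Fermi coordinates, and put $u^\theta=h^\theta\circ X_1$. At each point,
$u^\theta$ increases strictly with $\theta$ and tends to $u_1$ as $\theta\to0$. The
closed sets $\{u^\theta=u_2\}$ are therefore pairwise disjoint, and all but
countably many of them are null. Fix $\theta$ for which this set is null.

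Take the Klein model in which $H^\theta=\{x_3\le0\}$ and $\ell$ is the $x_3$-axis.
Then $H_1=\{x_3\le\tanh\theta\}$ and $\partial K_1\subset\{x_3\ge\tanh\theta\}$. So
$\rho^\theta(\partial K_1)$ lies in the disk of Euclidean radius $1/\cosh\theta<1$,
and is bounded in the hyperbolic metric. Since $u_2$ is bounded, both Fermi
coordinates $\rho^\theta,h^\theta$ are bounded on the closed subset
$X_1(\{u^\theta\le u_2\})$ of $\partial K_1$. This subset is compact, and hence so
is $\{u^\theta\le u_2\}$.

Apply Main Lemma~I to $(K_1,H^\theta)$ and $(K_2,H_2)$, and identify both oriented
base planes with $\Hy^2$. The map $a$ has bounded image, $b$ is the identity outside
a compact set, and almost everywhere one of them dominates the other. By Main
Lemma~II, $a$ dominates $b$ nowhere. So the open set $\{u^\theta<u_2\}$ is null by
property~(1), and is therefore empty.

Letting $\theta\to0$ through such values gives $u_2\le u_1$, that is,
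$h_2\circ f\le h_1$ on $\partial K_1$. The hypotheses are symmetric, so the reverse
inequality also holds. Lemma~\ref{equalheights} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{develop}, write the universal cover of $F_i$ as
$G_i=K_i\setminus\inter H_i$. The map $f$ lifts to a homeomorphism
$\tilde f:\partial K_1\to\partial K_2$ that preserves lengths and is thus an
isometry. Theorem~\ref{cover} extends $\tilde f$ to an isometry $\Psi$ of $\Hy^3$
with $\Psi(H_1)=H_2$. As $G_i$ is the union of the vertical segments from
$\partial K_i$ to $P_i$, we have $\Psi(G_1)=G_2$.

There is an isomorphism $\gamma\mapsto\gamma'$ between the deck groups with
$\tilde f\gamma=\gamma'\tilde f$. The isometries $\Psi\gamma$ and $\gamma'\Psi$
agree on $\partial K_1$ and both take $P_1$ to $P_2$, so they agree on each of the
vertical segments. Hence $\Psi$ descends to an isometry $F_1\to F_2$ that extends
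$f$.
\end{proof}

\section{Proofs of the main lemmas}\label{lemmas}

\subsection{Proof of Main Lemma I}\label{proofI}

For $p\in P_2$ and $s\ge0$, let $Z_i(p,s)$ be the point at distance $s$ vertically
above $X_i(p)$. Its Fermi coordinates for $H_i$ are $(\rho_i(X_i(p)),\,u_i(p)+s)$,
and it lies outside $K_i$ when $s>0$. Put $R_1=f\circ\pi_1$ and
$R_2=f^{-1}\circ\pi_2$. Define $Y_1,Y_2:P_2\times\R\to\Hy^3$ by
\[
\big(Y_1(p,t),\,Y_2(p,t)\big)=
\begin{cases}
\big(Z_1(p,t),\ R_1(Z_1(p,t))\big), & t\ge0,\\[2pt]
\big(R_2(Z_2(p,-t)),\ Z_2(p,-t)\big), & t\le0.
\end{cases}
\]
At $t=0$ both lines give $(X_1(p),X_2(p))$. The maps $Z_i$ are locally Lipschitz. By
Corollary~\ref{contract}, applied to the $Z_i$-images of segments in
$P_2\times[0,\infty)$, so are the maps $Y_i$. Consider the difference of heights
\[
\Delta(p,t)=h_1(Y_1(p,t))-h_2(Y_2(p,t)).
\]

\begin{claim}
For every $p$ the function $\Delta(p,\cdot)$ has a unique zero $t(p)$. It has the
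same sign as $u_2(p)-u_1(p)$ and is a locally Lipschitz function of $p$.
\end{claim}

\begin{proof}
We have
\[
\Delta(p,t)=
\begin{cases}
t+u_1(p)-h_2(Y_2(p,t)), & t\ge0,\\
t-u_2(p)+h_1(Y_1(p,t)), & t\le0.
\end{cases}
\]
In each line the last term is the height of a point of $\partial K_2$ or
$\partial K_1$, which moves with speed at most $1$ as $t$ varies, by
Corollary~\ref{contract}. So Lemma~\ref{graph}(2) gives, for each compact set
$C\subset P_2$ and each compact interval $I$, a constant $c<1$ such that
\begin{equation}\label{monotone}
\Delta(p,t')-\Delta(p,t)\ge(1-c)(t'-t)
\qquad\text{for } p\in C \text{ and } t<t' \text{ in } I .
\end{equation}

As $t\to+\infty$ we have $\Delta(p,t)\to+\infty$, because $h_2$ is bounded on
$\partial K_2$. As $t\to-\infty$, the distance from $Z_2(p,-t)$ to $K_2$ is at least
$|t|-\sup_{K_2}h_2$. By Corollary~\ref{contract} the speed of $Y_1(p,t)$ then tends
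to zero, so $\Delta(p,t)=t+o(|t|)\to-\infty$. Hence there is exactly one zero
$t(p)$. Its sign is as stated because $\Delta(p,0)=u_1(p)-u_2(p)$.

Since $\Delta$ is continuous and strictly increasing in $t$, the function $t(p)$ is
continuous. For $p,q$ in a small disk, \eqref{monotone} gives
\[
(1-c)\,|t(p)-t(q)|\le|\Delta(p,t(q))|=|\Delta(p,t(q))-\Delta(q,t(q))|
\le L\,d(p,q),
\]
where $L$ is a local Lipschitz constant of $\Delta$.
\end{proof}

Now put $y_i(p)=Y_i(p,t(p))$ and define
\[
a=\rho_1\circ y_1,\qquad b=\rho_2\circ y_2,\qquad w=h_1\circ y_1=h_2\circ y_2 .
\]
All these maps are locally Lipschitz. The point $y_1(p)$ lies on $\partial K_1$ or
vertically above it, so $a$ takes values in $\rho_1(\partial K_1)$. Where
$u_1\ge u_2$ we have $t(p)\le0$, and so $b(p)=\rho_2(X_2(p))=p$. This is (3).

On the open set $\{u_1<u_2\}$ we have $t>0$. There $y_1$ lies outside $K_1$,
$y_2=R_1\circ y_1$, and $a=\rho_1\circ X_1$. Almost every point $p$ of this set is a
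point of differentiability of $a$, $b$ and $w$. At such a point
Corollary~\ref{contract} gives $k<1$ with $|dy_2(v)|\le k\,|dy_1(v)|$ for all $v$.
The points $y_1$ and $y_2$ have the same height $w$, so by \eqref{fermi} this reads
\[
\cosh^2w\,|db(v)|^2+dw(v)^2\ \le\ k^2\big(\cosh^2w\,|da(v)|^2+dw(v)^2\big).
\]
Therefore $|db(v)|\le k\,|da(v)|$. Near $p$ the map $a=\rho_1\circ X_1$ is
bi-Lipschitz and preserves orientation, so $da_p$ is invertible and $\det da_p>0$.
Thus $a$ dominates $b$ at $p$, which is (1).

On $\{u_1>u_2\}$ we have $t<0$. There $y_2$ lies outside $K_2$, $y_1=R_2\circ y_2$,
and $b$ is the identity. The same computation with the indices exchanged gives (2).
\qed

\subsection{Proof of Main Lemma II}

Suppose that $a$ dominates $b$ at $p$. The continuous function
\[
q\longmapsto d(a(p),a(q))-d(b(p),b(q))
\]
is positive for $q\ne p$ close to $p$, by the definition of domination. It tends to
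$-\infty$ as $q$ leaves every compact set. So it vanishes at some $q\ne p$. There is
then an orientation-preserving isometry $\psi$ of $\Hy^2$ such that the map
$\beta=\psi\circ b$ satisfies
\[
\beta(p)=a(p),\qquad \beta(q)=a(q).
\]
Replacing $b$ by $\beta$ does not change which map dominates at any point, and
$\beta=\psi$ outside a compact set.

View $a$ and $\beta$ as maps to the upper half-plane $\{\im z>0\}$. Define
$\Phi=(\tau,\sigma):\Hy^2\to\R^2$ by
\begin{equation}\label{affine}
a=e^{\sigma}\beta+\tau,
\qquad\text{that is,}\qquad
\sigma=\log\frac{\im a}{\im\beta},\quad \tau=\re a-e^\sigma\re\beta .
\end{equation}
The map $\Phi$ is locally Lipschitz and $\Phi(p)=\Phi(q)=0$. The next two steps show
that it satisfies the hypotheses of Lemma~\ref{degree} and that $p$ is a regular
point. This contradiction will finish the proof.

\medskip
\emph{Step 1: $\det d\Phi>0$ wherever one of $a,\beta$ dominates the other.} At such
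a point put $A=da$ and $B=e^\sigma d\beta$, regarded as real-linear maps to
$\mathbb C$. Differentiating \eqref{affine} gives
$A-B=d\tau+e^\sigma\beta\,d\sigma$. The real-linear map
$(\dot\tau,\dot\sigma)\mapsto\dot\tau+e^\sigma\beta\,\dot\sigma$ has determinant
$e^\sigma\im\beta=\im a>0$. Hence $\det d\Phi$ has the sign of $\det(A-B)$.

The Euclidean norms of $Av$ and $Bv$ are the hyperbolic norms of $da(v)$ and
$d\beta(v)$, both multiplied by $\im a$. If $a$ dominates, then $A-sB$ is invertible
for all $s\in[0,1]$ and $\det A>0$, so $\det(A-B)>0$. If $\beta$ dominates, then
likewise $\det(B-A)>0$. As the dimension is two, $\det(A-B)=\det(B-A)$. So
$\det d\Phi>0$ in both cases. In particular this holds almost everywhere, and at
$p$.

\medskip
\emph{Step 2: $\Phi$ is proper and has degree $\pm1$.} For $s\in[0,1]$, form the
Euclidean convex combinations
\[
a_s=(1-s)\,a+s\,i,\qquad \beta_s=(1-s)\,\beta+s\,\psi ,
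\]
where $i=\sqrt{-1}$. Let $\Phi_s=(\tau_s,\sigma_s)$ be defined from $a_s,\beta_s$ by
\eqref{affine}. All the $a_s$ take values in one compact subset of the half-plane,
and all the $\beta_s$ equal $\psi$ outside one compact subset of $\Hy^2$. If
$\Phi_s(x)$ ranges over a compact set, then
$\beta_s(x)=e^{-\sigma_s(x)}(a_s(x)-\tau_s(x))$ stays in a compact subset of the
half-plane, and so $x$ stays in a compact set, uniformly in $s$. Thus $\Phi_s$ is a
proper homotopy starting at $\Phi$. It ends at $\Phi_1$, which is the inverse of the
homeomorphism
\[
\R^2\to\Hy^2,\qquad(\tau,\sigma)\longmapsto\psi^{-1}\big(e^{-\sigma}(i-\tau)\big).
\]
So $\Phi$ has degree $\pm1$. \qed

\end{document}
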